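\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}

\title{Sums of products in finite fields\\ below the Hart--Iosevich threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $dAA$ be the $d$-fold sumset of the product set $AA$. Hart and Iosevich
proved that $dAA\supseteq\F_q^*$ if $|A|>q^{1/2+1/(2d)}$, and that
$|dAA|\gg q$ if $|A|\gg q^{d/(2d-1)}$. Over prime fields we lower the covering
exponents for $d=4,5,6$ from $5/8$, $3/5$, $7/12$ to $7/12$, $13/24$, $1/2$,
and we obtain the positive-proportion exponent $1/2$ for $d=3$. The exponent
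$1/2$ is optimal. Over all finite fields we lower the covering exponent for
$d=7$ from $4/7$ to $5/9$, and we observe that the exponent $3/4$ for $d=2$
cannot be lowered. The prime-field results combine Lewko's Szemer\'edi--Trotter
theorem with a new operator estimate, which extends Shkredov's exponential sum
bound from multiplicative subgroups to arbitrary sets.
\end{abstract}

\section{Introduction}

For subsets $A,B$ of a finite field, put $AB=\{ab:a\in A,\ b\in B\}$ and let
$dAB=AB+\dots+AB$, with $d$ summands. Throughout, $p$ is a prime and $q$ is a
prime power. The constants in $\ll$, $\gg$ and $O(\cdot)$ are absolute. We
state our results for sets not containing $0$; deleting $0$ from a set affects
only the constants.

\subsection{Previous results}

Hart and Iosevich \cite{HI} proved that, for $A\subseteq\F_q$,
\begin{equation}\label{eq:HI}
 |A|>q^{\frac12+\frac1{2d}}\ \Longrightarrow\ \F_q^*\subseteq dAA,
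 \qquad\qquad
 |A|\gg q^{\frac12+\frac1{2(2d-1)}}\ \Longrightarrow\ |dAA|\gg q .
\end{equation}
No exponent below $1/2$ is possible for any fixed $d$, even in prime fields,
because $A=\{1,\dots,N\}$ has $|dAA|\le dN^2$.

Glibichuk and Rudnev \cite{GR} proved that $10AB=\F_q$ if $|A||B|>q$.
Glibichuk \cite{G} proved that $8AB=\F_q$ if $|A||B|\ge2q$, by showing that
$|4AB|>q/2$. Thus the optimal exponent $1/2$ is known for covering when
$d\ge8$, and for a positive proportion when $d\ge4$.

In prime fields, the bound of Roche-Newton, Rudnev and Shkredov \cite{RRS} for
sets $X+YZ$ gives $|2AA|\gg\min(p,|A|^{3/2})$ and
$|3AA|\gg\min(p,|A|^{7/4})$. So $3AA$ has positive density when
$|A|\gg p^{4/7}$. Combining these bounds with a quantitative form of
Glibichuk's argument, namely \eqref{eq:four} below, gives the covering
exponents $4/7$ for $d=6$ and $8/15$ for $d=7$. We count these consequences as
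known.

Recently Lewko \cite{L}, and independently Miao and Xie \cite{MX}, proved the
Szemer\'edi--Trotter theorem over $\F_p$. Zhi \cite{Z} deduced that
$|2AA|\ge|A|^{214/135-o(1)}$ for $|A|\le\sqrt p$. Even if this bound persisted
for larger sets, it would make $2AA$ dense only at the exponent
$135/214>5/8$. For $d\le5$ we know of no earlier improvement of the covering
exponent in \eqref{eq:HI} for arbitrary sets. Smaller exponents are known in
the special case of multiplicative subgroups of $\F_p^*$; see \cite{CHPS,S}.

\subsection{New results}

\begin{theorem}\label{thm:six}
There is an absolute constant $C$ such that, for all nonempty
$A,B\subseteq\F_p^*$ with $|A|\le|B|$,
\[
 |3AB|\ \ge\ p\left(1+\frac{Cp\log(2|A|)}{|A||B|}\right)^{-1}.
\]
In particular, if $|A||B|>Cp\log(2|A|)$, then $|3AB|>p/2$ and $6AB=\F_p$.
\end{theorem}

\begin{theorem}\label{thm:fourfive}
There is an absolute constant $C$ such that the following hold for all
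$A,B\subseteq\F_p^*$.
\begin{enumerate}
\item[(a)] If $|A|\ge Cp^{7/12}(\log p)^{1/3}$, then $\F_p^*\subseteq4AA$.
\item[(b)] If $|A|\ge Cp^{13/24}(\log p)^{5/12}$, then $\F_p^*\subseteq5AA$.
\item[(c)] If $|A|^{1/2}|B|\ge Cp^{7/6}(\log p)^{1/6}$, then
$\F_p^*\subseteq AB+AB$.
\end{enumerate}
\end{theorem}

Part (c) improves the condition $|A||B|\ge Cp^{3/2}$ of \cite{HI} in the range
$p^{1/3+\varepsilon}<|A|<p^{2/3-\varepsilon}$.

\begin{theorem}\label{thm:seven}
Let $\F_q$ be any finite field. If $A\subseteq\F_q^*$ and $|A|\ge6q^{5/9}$,
then $7AA=\F_q$.
\end{theorem}

The table compares the exponents, ignoring constants and logarithms.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llccl}
\hline
Field & Conclusion & Hart--Iosevich & Previous best & This paper\\
\hline
$\F_p$ & $|3AA|\gg p$ & $3/5$ & $4/7$ & $1/2$ (optimal)\\
$\F_p$ & $4AA\supseteq\F_p^*$ & $5/8$ & $5/8$ & $7/12$\\
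$\F_p$ & $5AA\supseteq\F_p^*$ & $3/5$ & $3/5$ & $13/24$\\
$\F_p$ & $6AA\supseteq\F_p^*$ & $7/12$ & $4/7$ & $1/2$ (optimal)\\
$\F_p$ & $7AA\supseteq\F_p^*$ & $4/7$ & $8/15$ & $1/2$ (optimal)\\
$\F_q$ & $7AA\supseteq\F_q^*$ & $4/7$ & $4/7$ & $5/9$\\
\hline
\end{tabular}
\end{center}

We do not improve the covering exponents of $dAA$ for $d\le3$ in prime fields,
or for $d\le6$ in general fields. For $d=2$ in general fields no improvement
is possible. Proposition~\ref{prop:example} gives sets of size about
$q^{3/4}/2$ with $\F_q^*\not\subseteq2AA$. In particular, the conjecture of
\cite{HI} that $|A|\ge C_\varepsilon q^{1/2+\varepsilon}$ suffices for $d=2$
fails in general fields, even for nonzero values.

\subsection{Method and credits}

The only non-elementary input is the following theorem.

\begin{theorem}[Lewko {\cite[Theorem 1]{L}}]\label{thm:ST}
The number of incidences between $m$ points and $l$ lines in $\F_p^2$ is at
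most $3(ml)^{2/3}+m+l+2ml/p$.
\end{theorem}

Section~\ref{sec:moment} uses it to bound the sixth moment, over $t$, of the
operator norm of the matrix $(e^{2\pi i txy/p})_{x\in X,\,y\in Y}$. This gives
Theorem~\ref{thm:six}. The trace computation there is in the spirit of
Shkredov's eigenvalue method \cite{S}, and a corresponding sixth moment bound
for subgroups appears in \cite{MRSS}. Counting collinear triples about their
mean is an idea used in \cite{MPRRS}.

Theorem~\ref{thm:fourfive} needs a further idea, which exploits the fact that
the value to be represented is nonzero. We show that either $2AA$ is dense or
it contains a large product set $\Gamma S$. We then show, in
Proposition~\ref{prop:gap}, that averaging over dilations by an
\emph{arbitrary} set $\Gamma$ gains the factor
$(p\log p)^{1/6}|\Gamma|^{-1/2}$. When $\Gamma$ is a subgroup this recovers the
exponential sum bound of \cite{S}.

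Theorem~\ref{thm:seven} is elementary. It combines Glibichuk's argument with
the injection behind Ruzsa's triangle inequality.

\subsection{Notation}

Fix a nontrivial additive character $e$ of $\F_q$. The symbol $\E$ denotes a
uniform average, and $L=\log(2p)$. For nonempty $S\subseteq\F_q$ put
\[
 \widehat S(t)=\E_{s\in S}e(ts),\qquad
 \Delta(S)=\frac q{|S|}-1=\sum_{t\ne0}|\widehat S(t)|^2 .
\]
Let $\nu$ be a probability measure supported in $S$, and put
$\widehat\nu(t)=\sum_x\nu(x)e(tx)$. Cauchy--Schwarz gives
$\sum_x\nu(x)^2\ge1/|S|$, so by Parseval
\begin{equation}\label{eq:support}
 \Delta(S)\le\sum_{t\ne0}|\widehat\nu(t)|^2 .
\end{equation}
The inequality $\Delta(S)\Delta(S')<1$ is equivalent to $|S|+|S'|>q$. Hence
\begin{equation}\label{eq:pigeon}
 \Delta(S)\Delta(S')<1\ \Longrightarrow\ S+S'=\F_q .
\end{equation}

\section{A sixth moment bound}\label{sec:moment}

In this section $X,Y\subseteq\F_p$ are nonempty, $n=|X|\le h=|Y|$, $m=nh$ and
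$\mu=m/p$. For each of the $p^2$ non-vertical lines $\ell$, let
$i=i(\ell)=|\ell\cap(X\times Y)|$. Counting points and pairs of points gives
$\sum_\ell i=pm=p^2\mu$ and $\sum_\ell i(i-1)=n(n-1)h^2\le m^2$. Therefore
\begin{equation}\label{eq:variance}
 \sum_\ell(i-\mu)=0,\qquad \sum_\ell(i-\mu)^2\le pm .
\end{equation}
Let $T=\sum_\ell i(i-1)(i-2)$. This is the number of ordered collinear triples
in $X\times Y$ with distinct first coordinates.

\begin{lemma}\label{lem:triples}
We have $T\le n(n-1)(n-2)h^3/p+O(m^2\log(2n))$.
\end{lemma}

\begin{proof}
Since $h\le p$,
\begin{align*}
 T-\frac{n(n-1)(n-2)h^3}{p}
 &=\sum_\ell i(i-1)\Big(i-2-\frac{(n-2)h}p\Big)\\
 &\le\sum_\ell i(i-1)(i-\mu)
 =\sum_\ell(i-\mu)^2(i+\mu-1).
\end{align*}
The last equality uses $i(i-1)-\mu(\mu-1)=(i-\mu)(i+\mu-1)$ and the first part
of \eqref{eq:variance}.

In the last sum, lines with $i\le\max(1,8\mu)$ contribute at most
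$9\mu\cdot pm=9m^2$. Every other line contributes at most $2i^3$. There are at
most $m^2$ lines with $i\in\{2,3\}$, so these contribute $O(m^2)$.

All remaining lines have $\max(4,8\mu)\le i\le n$. For $k$ in this range, let
$l_k$ be the number of non-vertical lines with $i\ge k$. By
Theorem~\ref{thm:ST},
\[
 kl_k\le3(ml_k)^{2/3}+m+(1+2\mu)l_k\le3(ml_k)^{2/3}+m+kl_k/2 .
\]
Thus $l_k\ll m^2/k^3+m/k\ll m^2/k^3$, because $k^2\le n^2\le m$. So each of
the $O(\log(2n))$ dyadic ranges of $i$ contributes $O(m^2)$.
\end{proof}

Let $M_t=(e(txy))_{x\in X,\,y\in Y}$ and
$\sigma(t)=\|M_t\|_{\rm op}/\sqrt{nh}$. Then, for all complex functions $f$ on
$X$ and $g$ on $Y$,
\begin{equation}\label{eq:sigma}
 \Big|\E_{x\in X,\,y\in Y}f(x)g(y)e(txy)\Big|
 \le\sigma(t)\Big(\E_{x\in X}|f(x)|^2\Big)^{1/2}
 \Big(\E_{y\in Y}|g(y)|^2\Big)^{1/2}.
\end{equation}

\begin{proposition}\label{prop:moment}
We have $\sigma(t)^2=1/n+\tau(t)$, where $\tau(t)\ge0$ and
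\[
 \sum_{t\ne0}\tau(t)^3\ll\frac{p\log(2n)}{nh}.
\]
\end{proposition}

\begin{proof}
Write $h^{-1}M_tM_t^*=I+H_t$. The Hermitian matrix $H_t$ has zero diagonal and
off-diagonal entries $\widehat Y(t(x-x'))$. Its largest eigenvalue is
$n\sigma(t)^2-1=n\tau(t)$, which is nonnegative because $\tr H_t=0$. Every
eigenvalue $\theta$ of $H_t$ satisfies $\theta\ge-1$, and so
$\theta^3+\theta^2\ge0$. It follows that
\begin{equation}\label{eq:trace}
 n^3\tau(t)^3\le\tr H_t^3+\tr H_t^2 .
\end{equation}
For the second term,
\[
 \sum_{t\ne0}\tr H_t^2=n(n-1)\Delta(Y)\le pn^2/h .
\]
For the first term,
\[
 \tr H_t^3=h^{-3}\sum_{\substack{x_1,x_2,x_3\in X\\ \text{distinct}}}\
 \sum_{y_1,y_2,y_3\in Y}
 e\big(t[y_3(x_1-x_2)+y_1(x_2-x_3)+y_2(x_3-x_1)]\big).
\]
The expression in square brackets vanishes exactly when the three points
$(x_j,y_j)$ are collinear. Summing over all $t$, removing the term $t=0$, and
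applying Lemma~\ref{lem:triples}, we get
\[
 \sum_{t\ne0}\tr H_t^3=\frac{pT}{h^3}-n(n-1)(n-2)
 \le O\Big(\frac{pn^2\log(2n)}h\Big).
\]
Now sum \eqref{eq:trace} over $t\ne0$ and divide by $n^3$.
\end{proof}

\begin{corollary}\label{cor:moment}
Suppose $0\notin X$, and put $\phi(t)=\E_{x\in X}|\widehat Y(tx)|^2$. Then
\[
 \sum_{t\ne0}\phi(t)^3\ll\frac{p\log(2n)}{nh}.
\]
\end{corollary}

\begin{proof}
Taking $g=1$ and $f(x)=\overline{\widehat Y(tx)}$ in \eqref{eq:sigma} gives
$\phi\le\sigma^2=1/n+\tau$. So at each $t$ either $\phi\le2\tau$ or
$\phi\le2/n$. Hence $\phi^3\le8\tau^3+4\phi/n^2$. Now use
Proposition~\ref{prop:moment} and $\sum_{t\ne0}\phi(t)=\Delta(Y)\le p/h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Take $X=A$ and $Y=B$. Let $\nu$ be the distribution of $ab$, where $a\in A$
and $b\in B$ are independent and uniform. By Cauchy--Schwarz,
$|\widehat\nu(t)|^2\le\phi(t)$. The measure $\nu*\nu*\nu$ is supported in
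$3AB$, so \eqref{eq:support} and Corollary~\ref{cor:moment} give
\begin{equation}\label{eq:three}
 \Delta(3AB)\le\sum_{t\ne0}|\widehat\nu(t)|^6\ll\frac{p\log(2|A|)}{|A||B|}.
\end{equation}
This is the first assertion. The second follows from \eqref{eq:pigeon}.
\end{proof}

\section{Averaging over an arbitrary set of dilations}

In this section functions are defined on $\F_p^*$, and
$\|u\|^2=\sum_{t\ne0}|u(t)|^2$. For nonempty $\Gamma\subseteq\F_p^*$ put
\[
 P_\Gamma u(t)=\E_{\gamma\in\Gamma}u(\gamma t),\qquad
 \kappa(\Gamma)=C_0\,(pL)^{1/6}|\Gamma|^{-1/2},
\]
where $C_0$ is a sufficiently large absolute constant. Note that
$\|P_\Gamma u\|\le\|u\|$.

\begin{proposition}\label{prop:gap}
For all nonempty $\Gamma,\Gamma'\subseteq\F_p^*$, all $c\in\F_p^*$ and all
functions $u,v$,
\begin{align}
 \Big|\sum_{t\ne0}e(ct)\,P_\Gamma u(t)\,P_\Gamma v(t)\Big|
 &\le\kappa(\Gamma)\,\|u\|\,\|v\|,\label{eq:gap1}\\
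 \Big|\sum_{t\ne0}e(ct)\,P_\Gamma u(t)\,P_{\Gamma'}v(t)\Big|
 &\le\Big(\kappa(\Gamma)+\frac1{|\Gamma'|}\Big)^{1/2}\|u\|\,\|v\|.
 \label{eq:gap2}
\end{align}
\end{proposition}

\begin{proof}
Normalize so that $\|u\|=\|v\|=1$, and put $r=|\Gamma|$. Let $\sigma$ be the
function of Section~\ref{sec:moment} for $X=Y=\Gamma^{-1}$. By
Proposition~\ref{prop:moment},
\begin{equation}\label{eq:sigma6}
 \sum_{t\ne0}\sigma(t)^6\le4\sum_{t\ne0}\big(r^{-3}+\tau(t)^3\big)
 \ll\frac{pL}{r^2}.
\end{equation}
The sum in \eqref{eq:gap1} equals
\[
 \E_{x,y\in\Gamma^{-1}}\ \sum_{t\ne0}e(ct)\,u(t/y)\,v(t/x)
 =\sum_{s\ne0}\ \E_{x,y\in\Gamma^{-1}}e(csxy)\,u(sx)\,v(sy),
\]
where we substituted $t=sxy$ for each fixed $x,y$. By \eqref{eq:sigma}, its
absolute value is at most $\sum_{s\ne0}\sigma(cs)w(s)$, where
\[
 w(s)=\Big(\E_{x\in\Gamma^{-1}}|u(sx)|^2\Big)^{1/2}
      \Big(\E_{y\in\Gamma^{-1}}|v(sy)|^2\Big)^{1/2}.
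\]
Each of these two averages is at most $1/r$, and each has sum $1$ over
$s\ne0$. Hence $w\le1/r$ and $\sum_{s\ne0}w(s)\le1$. By H\"older's inequality
and \eqref{eq:sigma6},
\[
 \sum_{s\ne0}\sigma(cs)w(s)
 \le\Big(\sum_{s\ne0}\sigma(cs)^6w(s)\Big)^{1/6}
 \ll\Big(\frac{pL}{r^3}\Big)^{1/6}.
\]
This proves \eqref{eq:gap1}.

The sum in \eqref{eq:gap2} equals
\[
 \sum_{s\ne0}v(s)\E_{\alpha\in(\Gamma')^{-1}}e(c\alpha s)\,P_\Gamma u_\alpha(s),
 \qquad\text{where } u_\alpha(s)=u(\alpha s).
\]
By Cauchy--Schwarz, the square of its absolute value is at most
\[
 \E_{\alpha,\beta\in(\Gamma')^{-1}}\ \sum_{s\ne0}
 e\big(c(\alpha-\beta)s\big)\,P_\Gamma u_\alpha(s)\,
 P_\Gamma\overline{u_\beta}(s).
\]
The pairs with $\alpha=\beta$ contribute at most $1/|\Gamma'|$. For
$\alpha\ne\beta$, the inner sum has absolute value at most $\kappa(\Gamma)$,
by \eqref{eq:gap1} with $c(\alpha-\beta)$ in place of $c$.
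\end{proof}

\begin{corollary}\label{cor:cover}
Let $\Gamma,\Gamma'\subseteq\F_p^*$ and $S,S'\subseteq\F_p$ be nonempty.
\begin{enumerate}
\item[(i)] If $\F_p^*\not\subseteq\Gamma S+\Gamma S$, then
$|\Gamma|^{1/2}|S|\le C_0\,p^{7/6}L^{1/6}$.
\item[(ii)] If $\F_p^*\not\subseteq\Gamma S+\Gamma'S'$, then
$\big(\kappa(\Gamma)+1/|\Gamma'|\big)\Delta(S)\Delta(S')\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $\gamma,s,\gamma',s'$ independently and uniformly from
$\Gamma,S,\Gamma',S'$. The probability that $\gamma s+\gamma's'=\lambda$ is
\[
 \frac1p\Big(1+\sum_{t\ne0}e(-\lambda t)\,
 P_\Gamma\widehat S(t)\,P_{\Gamma'}\widehat{S'}(t)\Big).
\]
If $\lambda\ne0$ is not represented, the sum over $t$ equals $-1$. Since
$\|\widehat S\|^2=\Delta(S)$, part (ii) follows from \eqref{eq:gap2}. When
$\Gamma'=\Gamma$ and $S'=S$, \eqref{eq:gap1} gives
$1\le\kappa(\Gamma)\Delta(S)\le\kappa(\Gamma)p/|S|$, which is (i).
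\end{proof}

Part (i), with $\Gamma=A$ and $S=B$, proves Theorem~\ref{thm:fourfive}(c).

\section{Four and five summands}

In this section $A\subseteq\F_p^*$ and $N=|A|\ge\sqrt p$. For $\xi\in\F_p^*$
put
\[
 S_\xi=A+\xi A,\qquad \Gamma_\xi=\{a\in A:\xi a\in A\}.
\]
The first lemma is the usual projection estimate that follows from a
Szemer\'edi--Trotter bound.

\begin{lemma}\label{lem:proj}
For $0<s\le p/2$, the number $k$ of $\xi\in\F_p^*$ with $|S_\xi|\le s$
satisfies $k\ll s^2/N^2$.
\end{lemma}

\begin{proof}
If $k\ge1$ then $s\ge N$, so we may assume that $k\ge8$.

Suppose first that $s\le p/8$. For each of the $k$ values of $\xi$, take the
lines $x+\xi y=z$ with $z\in S_\xi$. This gives at most $ks$ lines, and they
have $kN^2$ incidences with $A\times A$. By Theorem~\ref{thm:ST},
\[
 kN^2\le3(N^2ks)^{2/3}+N^2+ks+2N^2ks/p .
\]
The last three terms are at most $kN^2/8$, $kN^2/8$ and $kN^2/4$. Hence
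$kN^2\le216s^2$.

Now suppose that $p/8<s\le p/2$. In each of the $k$ directions, at least $p/2$
non-vertical lines miss $A\times A$. By \eqref{eq:variance} with $X=Y=A$, we
have $k(p/2)(N^2/p)^2\le pN^2$. So $k\le2p^2/N^2\le128s^2/N^2$.
\end{proof}

\begin{lemma}\label{lem:structure}
Suppose that $|2AA|\le p/2$. Then $|A/A|\ll|2AA|^2/N^2$. Moreover, there are
nonempty sets $\Gamma\subseteq A$ and $S\subseteq\F_p$ with
\[
 \Gamma S\subseteq2AA,\qquad |\Gamma|^{1/2}|S|\gg N^2L^{-1/2}.
\]
\end{lemma}

\begin{proof}
For $\xi\in A/A$ the set $\Gamma_\xi$ is nonempty. Also
$\Gamma_\xi S_\xi\subseteq2AA$, since $a(b+\xi b')=ab+(\xi a)b'$. In
particular $|S_\xi|\le|2AA|\le p/2$, and the first claim follows from
Lemma~\ref{lem:proj}.

List the elements $\xi_1,\xi_2,\dots$ of $A/A$ so that $|S_{\xi_j}|$ is
nondecreasing. Lemma~\ref{lem:proj} gives $|S_{\xi_j}|^2\gg jN^2$. Since
$\sum_j|\Gamma_{\xi_j}|=N^2$ and $\sum_{j\le p}1/j\ll L$, some $j$ satisfies
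$j|\Gamma_{\xi_j}|\gg N^2/L$. Take $\Gamma=\Gamma_{\xi_j}$ and $S=S_{\xi_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourfive}(a)]
Suppose that $\F_p^*\not\subseteq4AA$. Then $|2AA|\le p/2$ by
\eqref{eq:pigeon}. Take $\Gamma$ and $S$ from Lemma~\ref{lem:structure}. Since
$\Gamma S+\Gamma S\subseteq4AA$, Corollary~\ref{cor:cover}(i) gives
\[
 N^2L^{-1/2}\ll|\Gamma|^{1/2}|S|\ll p^{7/6}L^{1/6}.
\]
Thus $N\ll p^{7/12}L^{1/3}$, which contradicts the hypothesis if $C$ is large.
\end{proof}

For five summands we also need a product set inside $3AA$.

\begin{lemma}\label{lem:structure3}
There are nonempty sets $\Gamma'\subseteq A$ and $S'\subseteq\F_p$ with
\[
 \Gamma'S'\subseteq3AA,\qquad \Delta(S')\ll\frac{pL}{N^2},\qquad
 |\Gamma'|\ge\frac{N^3}{2|A/A|^2}.
\]
\end{lemma}

\begin{proof}
Choose $a_1,a_2,a_3\in A$ independently and uniformly. Put $\xi=a_2/a_1$,
$\zeta=a_3/a_1$ and
\[
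 \Gamma'=\Gamma_\xi\cap\Gamma_\zeta,\qquad S'=A+\xi A+\zeta A .
\]
Then $a_1\in\Gamma'$ and $\Gamma'S'\subseteq3AA$. By \eqref{eq:support},
\[
 \Delta(S')=\Delta(a_1A+a_2A+a_3A)
 \le\sum_{t\ne0}\prod_{j=1}^3|\widehat A(ta_j)|^2 .
\]
The expectation of the right side is $\sum_{t\ne0}\phi(t)^3\ll pL/N^2$, by
Corollary~\ref{cor:moment} with $X=Y=A$. By Markov's inequality, the required
bound on $\Delta(S')$ holds with probability at least $3/4$.

There are at most $|A/A|^2$ possible pairs $(\xi,\zeta)$, and each arises from
exactly $|\Gamma_\xi\cap\Gamma_\zeta|$ triples $(a_1,a_2,a_3)$. So the required
bound on $|\Gamma'|$ fails for at most $N^3/2$ triples. Hence some triple
satisfies both bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourfive}(b)]
We may write the hypothesis as $N\ge Kp^{13/24}L^{5/12}$, where $K$ is a large
constant. The implied constants below do not depend on $K$.

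Suppose that $\lambda\in\F_p^*\setminus5AA$. Then $\lambda-2AA$ is disjoint
from $3AA$, so by \eqref{eq:three}
\[
 |2AA|\le p-|3AA|\le p\,\Delta(3AA)\ll p^2L/N^2 .
\]
For large $K$ this forces $|2AA|\le p/2$. Lemma~\ref{lem:structure} therefore
gives $|A/A|\ll p^4L^2/N^6$. It also gives $\Gamma\subseteq A$ and $S$ with
$\Gamma S\subseteq2AA$ and
\[
 \Delta(S)\le p/|S|\ll p\,|\Gamma|^{1/2}L^{1/2}N^{-2}.
\]
Take $\Gamma'$ and $S'$ from Lemma~\ref{lem:structure3}. Then
\[
 \Delta(S)\Delta(S')\ll\frac{p^2L^{3/2}|\Gamma|^{1/2}}{N^4},\qquad
 \frac1{|\Gamma'|}\le\frac{2|A/A|^2}{N^3}\ll\frac{p^8L^4}{N^{15}}.
\]
The set $\Gamma S+\Gamma'S'$ lies in $5AA$, so it omits $\lambda$. By
Corollary~\ref{cor:cover}(ii), and using $|\Gamma|\le N$ in the second term,
\[
 1\le\Big(\kappa(\Gamma)+\frac1{|\Gamma'|}\Big)\Delta(S)\Delta(S')
 \ll\frac{p^{13/6}L^{5/3}}{N^4}+\frac{p^{10}L^{11/2}}{N^{37/2}}.
\]
The first term on the right is at most $K^{-4}$. The second is at most
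$K^{-37/2}$, because $\frac{37}2\cdot\frac{13}{24}=\frac{481}{48}>10$ and
$\frac{37}2\cdot\frac5{12}>\frac{11}2$. This is a contradiction for large $K$.
\end{proof}

\section{Arbitrary finite fields}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Put $N=|A|$ and $\delta=q/N^2$, so that $\delta\le1/36$. For $\xi\in\F_q^*$
put
\[
 D(\xi)=\sum_{t\ne0}|\widehat A(t)|^2|\widehat A(\xi t)|^2 .
\]
The mean of $D$ over $\F_q^*$ is $\Delta(A)^2/(q-1)\le\delta$. Hence the set
\[
 G=\{\xi\in\F_q^*:D(\xi)+D(-\xi)\le4\delta\}
\]
has at least $(q-1)/2\ge q/4$ elements.

\smallskip
\emph{Step 1: each $\xi\in G$ equals $u_\xi/v_\xi$ for some nonzero
$u_\xi,v_\xi\in A+A$.}
Let $\rho(z)$ be the number of pairs $(a,b)\in A\times A$ with $a-\xi b=z$. By
Parseval,
\[
 \sum_z(\delta\rho(z)-1)^2=qD(-\xi)\le4\delta q .
\]
Each $z$ with $\rho(z)\le1$ contributes at least $1/4$, so there are at most
$16\delta q<q/2$ such $z$. Hence some $z$ has both $\rho(z)\ge2$ and
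$\rho(-z)\ge2$. Write $-z=a'-\xi b'$ with $a',b'\in A$. Distinct
representations $z=a-\xi b$ have distinct values of $b$, so we can choose one
with $b+b'\ne0$. Then $a+a'=\xi(b+b')$. Take $u_\xi=a+a'$ and $v_\xi=b+b'$.

\smallskip
\emph{Step 2: four summands.}
For $\xi\in G$ we have $v_\xi(A+\xi A)=v_\xi A+u_\xi A\subseteq4AA$. By
\eqref{eq:support},
\begin{equation}\label{eq:four}
 \Delta(4AA)\le D(\xi)\le4q/N^2 .
\end{equation}
So far we have used only that $N\ge6\sqrt q$.

\smallskip
\emph{Step 3: three summands.}
The map $(a,\xi)\mapsto(au_\xi,av_\xi)$ from $A\times G$ to $2AA\times2AA$ is
injective, since the ratio of the two coordinates determines $\xi$, and then
$a$ is determined. So $|2AA|^2\ge Nq/4$, and $\Delta(2AA)\le2\sqrt{q/N}$. For
$t\ne0$ we have
\[
 \Big|\E_{a,b\in A}e(tab)\Big|^2\le\E_{a\in A}|\widehat A(ta)|^2
 \le\frac{\Delta(A)}N\le\delta .
\]
Apply \eqref{eq:support} to the distribution of $w+ab$, where $w\in2AA$ and
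$a,b\in A$ are independent and uniform. This gives
$\Delta(3AA)\le\delta\,\Delta(2AA)\le2\delta\sqrt{q/N}$.

\smallskip
By Steps 2 and 3, $\Delta(3AA)\Delta(4AA)\le8q^{5/2}N^{-9/2}<1$. Now
\eqref{eq:pigeon} gives $7AA=\F_q$.
\end{proof}

Finally we show that the covering exponent in \eqref{eq:HI} is optimal for
$d=2$. The example is a variant of the classical fact that the Hermitian curve
over $\F_{s^2}$ gains no new points over $\F_{s^4}$, and we claim no novelty
for that fact.

\begin{proposition}\label{prop:example}
Let $q=s^4$, where $s$ is an odd prime power. There is a subgroup $A$ of
$\F_q^*$ of order $(s^2+1)(s-1)/2=(\frac12+o(1))q^{3/4}$ such that
$\F_q^*\not\subseteq AA+AA$.
\end{proposition}

\begin{proof}
Write $\bar x=x^{s^2}$. The norm $\mathrm N(x)=x\bar x$ maps $\F_q^*$ onto
$\F_{s^2}^*$, with fibres of size $s^2+1$. Let $A$ consist of those $x$ for
which $\mathrm N(x)$ is the square of an element of $\F_s^*$. This is a
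subgroup of the stated order, so $AA=A$. Choose $\lambda$ such that
$\mathrm N(\lambda)$ lies in $\F_s^*$ and is a nonsquare there.

Suppose that $\lambda=x+y$ with $x,y\in A$, and put $z=x\bar y$. Then
\[
 z+\bar z=\mathrm N(\lambda)-\mathrm N(x)-\mathrm N(y)\in\F_s,\qquad
 z\bar z=\mathrm N(x)\mathrm N(y)\in\F_s .
\]
So $z$ satisfies a quadratic equation over $\F_s$, and hence $z\in\F_{s^2}$.
Thus $\bar z=z$ and $2z\in\F_s$. Therefore $c=x/y=z/\mathrm N(y)$ lies in
$\F_s$. But then $\mathrm N(\lambda)=(1+c)^2\,\mathrm N(y)$ is a square in
$\F_s$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHPS} T.~Cochrane, D.~Hart, C.~Pinner and C.~Spencer,
\emph{Waring's number for large subgroups of $\mathbb Z_p^*$},
Acta Arith. 163 (2014), 309--325.

\bibitem{G} A.~Glibichuk,
\emph{Additive properties of product sets in an arbitrary finite field},
arXiv:0801.2021.

\bibitem{GR} A.~Glibichuk and M.~Rudnev,
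\emph{On additive properties of product sets in an arbitrary finite field},
J. Anal. Math. 108 (2009). See also arXiv:0805.2696.

\bibitem{HI} D.~Hart and A.~Iosevich,
\emph{Sums and products in finite fields: an integral geometric viewpoint},
Contemp. Math. 464 (2008), 129--135; arXiv:0705.4256.

\bibitem{L} M.~Lewko,
\emph{A Szemer\'edi--Trotter theorem in arbitrary fields},
arXiv:2609.27023.

\bibitem{MX} C.~Miao and R.~Xie,
\emph{The Szemer\'edi--Trotter estimate in finite field with its applications},
arXiv:2609.35190.

\bibitem{MPRRS} B.~Murphy, G.~Petridis, O.~Roche-Newton, M.~Rudnev and
I.~D.~Shkredov,
\emph{New results on sum-product type growth over fields},
Mathematika 65 (2019).

\bibitem{MRSS} B.~Murphy, M.~Rudnev, I.~D.~Shkredov and Yu.~N.~Shteinikov,
\emph{On the few products, many sums problem},
J. Th\'eor. Nombres Bordeaux 31 (2019).

\bibitem{RRS} O.~Roche-Newton, M.~Rudnev and I.~D.~Shkredov,
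\emph{New sum-product type estimates over finite fields},
Adv. Math. 293 (2016); arXiv:1408.0542.

\bibitem{S} I.~D.~Shkredov,
\emph{On exponential sums over multiplicative subgroups of medium size},
Finite Fields Appl. 30 (2014).

\bibitem{Z} Y.~Zhi,
\emph{Incidence methods for algebraic expanders over arbitrary fields},
arXiv:2611.24034.

\end{thebibliography}
\end{document}
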